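# A short proof of Lecomte's theorem on the cohomology of $\mathfrak{sl}(m+1,\mathbb R)$ with coefficients in differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte computed the cohomology of the projective Lie algebra with coefficients in the differential operators between spaces of symmetric tensor densities on $\mathbb R^m$. We give a short proof that treats all dimensions, orders and cohomological degrees at once. Up to an acyclic summand, the cochain complex is the tensor product of the de Rham complex, the complex of $\mathfrak{gl}(m,\mathbb R)$, and a complex of dimension at most two. The proof uses no spectral sequence, long exact sequence, induction on the order, or classical invariant theory.

## 1. The theorem

Fix $m\ge1$ and put $E=\sum x_i\partial_i$. The projective Lie algebra $\mathfrak g\cong\mathfrak{sl}(m+1,\mathbb R)$ is spanned by the vector fields
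$$\partial_i,\qquad e_{ij}=-x_j\partial_i,\qquad Z_i=x_iE$$
on $\mathbb R^m$. The $e_{ij}$ have the brackets of the matrix units and span $\mathfrak l=\mathfrak{gl}(m,\mathbb R)$. The $Z_i$ span an abelian subalgebra $\mathfrak n$. The fields in $\mathfrak g$ that vanish at $0$ form the subalgebra $\mathfrak p=\mathfrak l\ltimes\mathfrak n$.

For $\delta\in\mathbb R$, let $\mathcal S^p_\delta$ be the space of smooth functions $P(x,\xi)$ that are homogeneous polynomials of degree $p$ in $\xi=(\xi_1,\dots,\xi_m)$. Vector fields act by
$$L_X=\sum_i X^i\partial_i-\sum_{i,j}(\partial_iX^j)\,\xi_j\partial_{\xi_i}+\delta\operatorname{div}X. \tag{1}$$
Let $\mathcal D^k(\mathcal S^p_\lambda,\mathcal S^q_\mu)$ be the space of differential operators of order at most $k$ with smooth coefficients. It is a $\mathfrak g$-module under $X\cdot A=L_XA-AL_X$. We allow $k=\infty$, meaning the union over all finite $k$.

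Write $C(\,\cdot\,;\,\cdot\,)$ for the Chevalley–Eilenberg complex and put $I^s=H^s(\mathfrak l;\mathbb R)$. It is classical that each class in $I^s$ has a unique invariant representative [K]. Thus $I=(\Lambda\mathfrak l^*)^{\mathfrak l}$, which is how Lecomte writes it. Put $\operatorname{Div}=\sum_i\partial_i\partial_{\xi_i}$.

**Theorem** (Lecomte [L, Theorems 6.1, 6.4, 6.5]). *Let $p,q\ge0$, $n=p-q$, $\delta\in\mathbb R$ and $0\le k\le\infty$. Write $\mathcal D^k=\mathcal D^k(\mathcal S^p_\delta,\mathcal S^q_\delta)$. Then*
$$H^s(\mathfrak g;\mathcal D^k)\cong\begin{cases}
I^s& \text{if } n=0,\\
I^{s-1}&\text{if } n\ge1\text{ and } k=n-1,\\
I^s\oplus I^{s-1}&\text{if } 1\le n\le k\text{ and }\delta=\frac{m+p+q}{m+1},\\
0&\text{otherwise.}\end{cases}$$
*For $0\le n\le k$, the inclusion $\mathcal D^n\subset\mathcal D^k$ induces an isomorphism in cohomology.*

*The summands $I^s$ and $I^{s-1}$ are represented by $\tilde\omega\operatorname{Div}^n$ and $\tilde\omega\wedge\gamma$ respectively. Here $\omega$ is a cocycle of $\mathfrak l$, $X'$ denotes the Jacobian matrix of $X$, and*
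$$\tilde\omega(X_1,X_2,\dots)=\omega(-X_1',-X_2',\dots),\qquad
\gamma(X)=\frac1{m+1}\sum_i\partial_i(\operatorname{div}X)\,\partial_{\xi_i}\operatorname{Div}^{n-1}.$$

## 2. Earlier proofs and what is new

The only proof of the full theorem that I know is Lecomte's. It computes the cohomology of each space of principal symbols and then reassembles the operators one order at a time.

Parts of the theorem have other proofs. In degrees $0$ and $1$, the classes that govern equivariant quantization can be treated by direct computation and Weyl's invariant theory [LO, DO, M]. For $m=1$, Ben Ammar and Mtawaa [BM] recover the cohomology of the full module of operators by the method they develop for $\mathfrak{osp}(2|2)$. They reduce to the isotropy algebra using formal coefficients, coinduced modules, the Eckmann–Shapiro lemma and Borel's lemma, and then split off a torus.

What is new here is the proof. We do not pass to principal symbols, but factor the cochain complex of the whole module of operators. This replaces each stage of Lecomte's argument as follows.

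| In [L] | Here |
|---|---|
| Hochschild–Serre spectral sequence, with inductions on polynomial degree (§3) | A change of frame and the Poincaré lemma |
| A mapping cone, the cohomology of $\mathfrak{sl}_m$-modules, and a separate case $m=1$ (§4) | One nonnegative null-homotopic operator |
| Weyl's classification of invariant tensors (§§4–5) | The identity $z_1\wedge z_1=0$ |
| Induction on the order, long exact sequences, and a symbolic computation of the connecting map (§6) | One commutator |

The only general facts used are Cartan's formula $\mathcal L_X=d\,\iota(X)+\iota(X)\,d$, the Poincaré lemma, and the Künneth formula for complexes of vector spaces.

The devices themselves have precedents. Step 1 is an explicit smooth form of Shapiro's lemma, and its map $b\mapsto\tilde b$ extends Lecomte's map $\chi$ from symbols to operators. Similar tensor decompositions occur in Gelfand–Fuks theory; see [BD]. Step 2 uses Whitehead's Casimir homotopy (see [CE]), and its conclusion is of the type found in [HS]. For $\delta=0$, the commutator in Step 4 is in [LO]. All of these are proved below.

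Section 3 is the complete proof. Section 4, which is not needed for it, gives short proofs of the other principal results of [L] and answers a question raised there.

## 3. Proof of the theorem

Assume that $k$ is finite until the last paragraph of the proof. Steps 1 and 2 apply to $\mathcal D=\mathcal D^k(\mathcal S^p_\lambda,\mathcal S^q_\mu)$ for arbitrary real $\lambda,\mu$.

Let $W\subset\mathcal D$ be the finite-dimensional space of operators with constant coefficients. Then $\mathcal D=C^\infty(\mathbb R^m,W)$, and we write $A(a)\in W$ for the operator $A$ with its coefficients frozen at $a$. For a function $f$ we have
$$X\cdot(fA)=X(f)A+f\,(X\cdot A). \tag{2}$$
Hence $\mathfrak p$ preserves the kernel of $A\mapsto A(0)$, and this map makes $W$ a quotient $\mathfrak p$-module of $\mathcal D$.

### Step 1. Splitting off the de Rham complex

Let $\tau_a$ be the substitution $x\mapsto x+a$ in the coefficients of vector fields and operators. It preserves $\mathfrak g$, the bracket, and the action on $\mathcal D$. For $X\in\mathfrak g$, separate the constant term:
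$$\tau_aX=X(a)+\pi_aX,\qquad \pi_aX\in\mathfrak p.$$
For $b\in C^s(\mathfrak p;W)$, define $\tilde b\in C^s(\mathfrak g;\mathcal D)$ by
$$\tilde b(X_1,\dots,X_s)(a)=b(\pi_aX_1,\dots,\pi_aX_s).$$
We regard a differential form $\alpha\in\Omega(\mathbb R^m)$ as a function-valued cochain on $\mathfrak g$.

**Lemma 1.** *The map*
$$\Phi:\Omega(\mathbb R^m)\otimes C(\mathfrak p;W)\to C(\mathfrak g;\mathcal D),\qquad \alpha\otimes b\mapsto\alpha\wedge\tilde b,$$
*is an isomorphism of complexes.*

*Proof.* Call a cochain $c\in C(\mathfrak g;\mathcal D)$ *basic* if it is invariant under all $\tau_a$ and killed by all $\iota(\partial_i)$. In that case $dc$ is invariant and $\iota(\partial_i)dc=\mathcal L_{\partial_i}c=0$. So the basic cochains form a subcomplex.

A basic cochain satisfies
$$c(X_1,\dots,X_s)(a)=c(\tau_aX_1,\dots,\tau_aX_s)(0)=c(\pi_aX_1,\dots,\pi_aX_s)(0).$$
Conversely, every $\tilde b$ is basic, since $\pi_a\tau_{a'}=\pi_{a+a'}$ and $\pi_a\partial_i=0$. Thus $b\mapsto\tilde b$ is a bijection onto the basic cochains. Its inverse is the chain map that restricts to $\mathfrak p$ and evaluates at $0$. Hence $d\tilde b=\widetilde{db}$.

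On differential forms, the Chevalley–Eilenberg formula is the usual formula for the exterior derivative. By (2), the Leibniz rule holds for $\alpha\wedge\tilde b$. So $\Phi$ is a chain map.

Finally, since $\mathfrak g=\mathbb R^m\oplus\mathfrak p$, both sides are the space of smooth functions of $a$ with values in $\Lambda\mathfrak g^*\otimes W$. At the point $a$, the map $\Phi$ is pullback by $\tau_a:\mathfrak g\to\mathfrak g$. Pullback by $\tau_{-a}$ inverts it. ∎

### Step 2. Splitting off the complex of $\mathfrak{gl}(m,\mathbb R)$

Let $U=C(\mathfrak n;W)=\Lambda\mathfrak n^*\otimes W$, with differential $d_{\mathfrak n}$. The natural action $\rho$ of $\mathfrak l$ on $U$ commutes with $d_{\mathfrak n}$. So the invariants form a subcomplex $K=U^{\mathfrak l}$.

Let $(z_i)$ be the basis of $\mathfrak n^*$ dual to $(Z_i)$. Under $\mathfrak l$, each of the families $(z_i)$, $(\partial_i)$ and $(\xi_i)$ transforms as the standard basis of $V=\mathbb R^m$. Therefore
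$$U^j=\bigoplus_{r=0}^k\operatorname{Hom}\bigl(S^pV,\ \Lambda^jV\otimes S^rV\otimes S^qV\bigr), \tag{3}$$
where the three factors of the target are written in the variables $z$, $\partial$ and $\xi$. The action $\rho$ is the tensor action plus the scalar $(\lambda-\mu)\operatorname{tr}$.

**Lemma 2.** *The complex $C(\mathfrak p;W)$ is the direct sum of the tensor product complex $C(\mathfrak l;\mathbb R)\otimes K$ and an acyclic complex.*

*Proof.* Let $e,f$ range over the matrix units, let $f^t$ be the transpose of $f$, and let $\varepsilon_e$ be exterior multiplication by the element of $\mathfrak l^*$ dual to $e$. Since $\mathfrak p=\mathfrak l\ltimes\mathfrak n$, we have $C(\mathfrak p;W)=\Lambda\mathfrak l^*\otimes U$, with
$$d(\omega\otimes u)=d_{\mathfrak l}\omega\otimes u+\sum_e\varepsilon_e\omega\otimes\rho(e)u+(-1)^{\deg\omega}\omega\otimes d_{\mathfrak n}u. \tag{4}$$
Letting $\rho$ act on the factor $U$ only, put
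$$h=\sum_f\rho(f^t)\,\iota(f),\qquad Q=\sum_f\rho(f^t)\rho(f).$$
Formula (4) and Cartan's formula give
$$[d,\rho(f^t)]=\sum_e\varepsilon_e\,\rho([e,f^t]),\qquad
d\,\iota(f)+\iota(f)\,d=\rho(f)+\sum_e\varepsilon_e\,\iota([e,f]).$$
Hence
$$dh+hd=Q+\sum_e\varepsilon_e\sum_f\Bigl(\rho([e,f^t])\,\iota(f)+\rho(f^t)\,\iota([e,f])\Bigr)=Q.$$
The inner sum vanishes because the tensor $\sum_f f^t\otimes f$, which is the flip of $V\otimes V$, is $\mathfrak l$-invariant.

For the standard inner product on the tensors (3), the adjoint of $\rho(f)$ is $\rho(f^t)$. So $Q$ is symmetric on $U$, and
$$\langle Qu,u\rangle=\sum_f\|\rho(f)u\|^2.$$
Thus $C(\mathfrak p;W)=\ker Q\oplus\operatorname{im}Q$, with $\ker Q=\Lambda\mathfrak l^*\otimes K$.

Both summands are subcomplexes, since $Q=dh+hd$ commutes with $d$. The operator $Q$ is zero in cohomology and invertible on $\operatorname{im}Q$, so that summand is acyclic. On $\ker Q$ the middle term of (4) vanishes, which leaves the tensor product differential. ∎

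By Lemmas 1 and 2, the Poincaré lemma and the Künneth formula, the map $b\mapsto\tilde b$ induces an isomorphism
$$I\otimes H(K)\ \cong\ H(\mathfrak g;\mathcal D). \tag{5}$$
It remains to find $K$ when $\lambda=\mu=\delta$.

### Step 3. The complex $K$ has dimension at most two

The vector $\xi_1^p$ generates the $\mathfrak l$-module $S^pV$ and has weight $(p,0,\dots,0)$ under the diagonal matrices. An equivariant map in (3) is therefore determined by its value on $\xi_1^p$, and that value has the same weight.

The only monomials of this weight in the target are
$$z_1^{\,j}\otimes\partial_1^{\,r}\otimes\xi_1^{\,q}\qquad\text{with } j+r=n.$$
Since $z_1\wedge z_1=0$, the pair $(j,r)$ is $(0,n)$ or $(1,n-1)$. Each case gives at most one invariant, up to a scalar.

Both cases occur. The elements
$$T=\operatorname{Div}^n\quad(n\ge0),\qquad G=\sum_i z_i\otimes\partial_{\xi_i}\operatorname{Div}^{n-1}\quad(n\ge1)$$
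are built from contractions, so they are invariant. They are nonzero, as one sees by applying $T$ to $x_1^n\xi_1^p$ and $G(Z_1)$ to $x_1^{n-1}\xi_1^p$. Hence
$$K^0=\mathbb RT\ \text{ if }0\le n\le k,\qquad K^1=\mathbb RG\ \text{ if }1\le n\le k+1, \tag{6}$$
and $K^j=0$ in every other case.

### Step 4. The differential of $K$

Put $E_\xi=\sum\xi_i\partial_{\xi_i}$. By (1),
$$L_{Z_i}=x_i\bigl(E-E_\xi+(m+1)\delta\bigr)-(x\cdot\xi)\,\partial_{\xi_i}.$$
The operator $\operatorname{Div}$ commutes with $E-E_\xi$ and with $\partial_{\xi_i}$. Also $[\operatorname{Div},x_i]=\partial_{\xi_i}$ and $[\operatorname{Div},x\cdot\xi]=E+E_\xi+m$. So on $\mathcal S^r_\delta$,
$$[L_{Z_i},\operatorname{Div}]=\bigl(2r-1+m-(m+1)\delta\bigr)\partial_{\xi_i}.$$
Apply this to each factor of $\operatorname{Div}^n$, that is, for $r=q+1,\dots,p$. Since $\sum(2r-1)=p^2-q^2=n(p+q)$, we obtain for $n\ge1$
$$Z_i\cdot\operatorname{Div}^n=n\bigl(m+p+q-(m+1)\delta\bigr)\,\partial_{\xi_i}\operatorname{Div}^{n-1}. \tag{7}$$
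In other words, $d_{\mathfrak n}T=n\bigl(m+p+q-(m+1)\delta\bigr)G$.

Formulas (5), (6) and (7) give the four cases of the theorem. They also give the stated cocycles, because the $\mathfrak l$-component of $\pi_aX$ is the matrix $-X'(a)$, and its $Z_i$-coordinate is $\frac1{m+1}\partial_i\operatorname{div}X$.

For $k\ge\max(n,0)$, neither $K$ nor these cocycles depend on $k$. So the inclusions between these modules $\mathcal D^k$ induce isomorphisms in cohomology. Since $\mathfrak g$ is finite-dimensional, $C(\mathfrak g;\mathcal D^\infty)$ is the increasing union of the complexes $C(\mathfrak g;\mathcal D^k)$. The case $k=\infty$ follows, and the theorem is proved. ∎

## 4. The other results of Lecomte's paper

### 4.1. Equivariant linear maps

Lecomte and Ovsienko [LO] proved that for $p\ge q$ a linear map commuting with the translations and the Euler field is local. Peetre's theorem then shows that it is differential. In [L, §7], Lecomte leaves open whether this holds for $p<q$, and handles $\mathfrak g$-equivariant maps in that range by a separate argument with three cases. The following variant of the argument of [LO] covers all $p,q$ and does not need Peetre's theorem.

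**Proposition 3.** *Let $A:\mathcal S^p_\delta\to\mathcal S^q_\delta$ be any linear map commuting with $L_E$ and all $L_{\partial_i}$, and let $n=p-q$. If $n<0$, then $A=0$. If $n\ge0$, then $A$ is a differential operator of order at most $n$.*

*Proof.* Fix $a$ and put $E_a=\sum(x_i-a_i)\partial_i$. Since $L_E=E-p+m\delta$ on $\mathcal S^p_\delta$, the hypothesis gives $A(E_a-n)=E_aA$.

Suppose that all $x$-derivatives of $P$ of order at most $n$ vanish at $a$. This is no condition if $n<0$. Put
$$R(x)=\int_0^1t^{-n-1}P\bigl(a+t(x-a)\bigr)\,dt.$$
The integrand is smooth in $(t,x)$ by Taylor's formula, so $R\in\mathcal S^p_\delta$. Moreover,
$$(E_a-n)R=\int_0^1\frac{d}{dt}\Bigl[t^{-n}P\bigl(a+t(x-a)\bigr)\Bigr]dt=P.$$
Hence $(AP)(a)=(E_aAR)(a)=0$.

For $n<0$ this says that $A=0$. For $n\ge0$ it says that $A=\sum_{|\alpha|\le n}A_\alpha(x)\partial^\alpha$. Applying $A$ to monomials of increasing degree shows that the $A_\alpha$ are smooth. ∎

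Thus $\operatorname{Hom}_{\mathfrak g}(\mathcal S^p_\delta,\mathcal S^q_\delta)$ is the space $H^0$ given by the theorem. This proves [L, Theorems 7.2, 7.3]. Also, a linear map commuting with all affine vector fields has constant coefficients and lies in $K^0$. By Step 3, it is a multiple of $\operatorname{Div}^n$.

### 4.2. Splitting of the symbol sequence

Put $\mathcal D^k_{\lambda\mu}=\mathcal D^k(\mathcal S^0_\lambda,\mathcal S^0_\mu)$ and $\delta=\mu-\lambda$. The recursion below is the known one [LO, DO, M]. Section 4.1 shows that it accounts for all linear splittings.

**Corollary 4** ([L, Theorem 8.5]). *Let $1\le k<\infty$. The principal symbol map $\mathcal D^k_{\lambda\mu}\to\mathcal S^k_\delta$ has a unique $\mathfrak g$-equivariant linear section unless $\delta=\frac{m+2k-n}{m+1}$ for some $n\in\{1,\dots,k\}$. In that case a section exists if and only if $\lambda=\frac{j-k}{m+1}$ for some $j\in\{1,\dots,n\}$.*

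*Proof.* Define $N(f\xi^\alpha)=f\partial^\alpha$. The Leibniz rule reads
$$N(P)N(R)=N\Bigl(\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha P\;\partial_x^\alpha R\Bigr).$$
On $\lambda$-densities, $L_X=N(X\cdot\xi+\lambda\operatorname{div}X)$. Substituting shows that $N$ commutes with affine fields and that
$$Z_i\cdot N(P)=N\Bigl(L_{Z_i}P-\bigl(E_\xi+(m+1)\lambda\bigr)\partial_{\xi_i}P\Bigr).$$
By §4.1, the sections commuting with affine fields are the maps $N\circ\sum_{j=0}^kc_j\operatorname{Div}^j$ with $c_0=1$. By (7), such a section commutes with the $Z_i$ exactly when
$$j\bigl(m+2k-j-(m+1)\delta\bigr)\,c_j=\bigl(k-j+(m+1)\lambda\bigr)\,c_{j-1}\qquad(1\le j\le k).$$
At most one coefficient on the left vanishes. If none does, there is a unique solution. If the $n$-th does, a solution exists exactly when $\prod_{j=1}^n\bigl(k-j+(m+1)\lambda\bigr)=0$. ∎

### 4.3. Operators between densities

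The following cohomology is stated in [L, §9], where the proofs are left to the reader.

**Corollary 5.** *We have*
$$H^s(\mathfrak g;\mathcal D^\infty_{\lambda\mu})\cong\begin{cases}
I^s&\text{if }\lambda=\mu,\\
I^s\oplus I^{s-1}&\text{if } m=1\text{ and }(\lambda,\mu)=\bigl(\frac{1-n}2,\frac{1+n}2\bigr),\ n=1,2,\dots,\\
I^{s-m+1}\oplus I^{s-m}&\text{if } m\ge2\text{ and }(\lambda,\mu)=(0,1),\\
0&\text{otherwise.}\end{cases}$$

*Proof.* Apply (5) with $p=q=0$ and $k$ large, and pass to the union as before.

Suppose $m=1$. The invariants are spanned by the $z_1^j\otimes\partial_1^r$ with $j+r=\delta$, so $K=0$ unless $\delta$ is an integer $n\ge0$. In that case $\mathcal S^0_\lambda\cong\mathcal S^n_\mu$, and the theorem applies.

Suppose $m\ge2$. View an invariant in $\Lambda V\otimes S^rV$ as a map on $(S^rV)^*$. As in Step 3, it is determined by its value on the generator of weight $(-r,0,\dots,0)$. Because of the twist by $-\delta\operatorname{tr}$, that value has weight $(\delta-r,\delta,\dots,\delta)$ in $\Lambda V$.

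The weights of $\Lambda V$ lie in $\{0,1\}^m$ and have multiplicity one. So $(\delta,r)$ is $(0,0)$, $(1,0)$ or $(1,1)$. The corresponding invariants are
$$1,\qquad v=z_1\wedge\dots\wedge z_m,\qquad u=\sum_i\iota(Z_i)v\otimes\partial_i,$$
of degrees $0$, $m$ and $m-1$. In $W$, the element $Z_j\cdot\partial_i$ equals $-(m+1)\lambda$ if $i=j$ and $0$ otherwise. Hence $d_{\mathfrak n}u=-m(m+1)\lambda\,v$, and the result follows. ∎
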